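\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ev}{ev}

\title[Curves through blowup centres and $\pi_i(\Symp)$]
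{Curves through the blowup centres and $\pi_i(\Symp)$ on blowups of K3 surfaces and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du proved that equal-size K\"ahler blowups of a non-resonant K3 surface or
four-torus have infinitely generated groups of smoothly trivial classes in
$\pi_j(\Symp)$, for a range of even $j$. We give a short proof without gauge
theory, by counting curves through the blowup centres in the minimal surface.
The proof also shows that these groups have infinite rank, and it needs no
smallness assumption on the blowup.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

For a closed symplectic four-manifold $(M,\omega)$, put
$\Symp_{st}(M,\omega)=\Symp(M,\omega)\cap\Diff_0(M)$. By Moser's theorem there
is a fibration
\begin{equation}\label{eq:kron}
\Symp_{st}(M,\omega)\longrightarrow\Diff_0(M)\longrightarrow\cS_\omega
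\end{equation}
over the space of forms isotopic to $\omega$. Kronheimer \cite{Kro} detected
spheres in $\cS_\omega$ with the Seiberg--Witten equations for families.
Sheridan and Smith \cite{SS} found K3 surfaces for which $\pi_0(\Symp_{st})$ is
infinitely generated. Smirnov obtained many more, among K3 surfaces \cite{Smi22}
and one-point blowups of tori \cite{Smi23}, by combining Kronheimer's invariant
with charge conjugation. Du \cite{Du24} carried this method over to higher
homotopy groups of multiple-point blowups. We give a simpler proof of Du's
theorem, in a stronger form.

Let $(X,\omega)$ be a K\"ahler K3 surface or complex two-torus. We assume
throughout that $\kappa=[\omega]$ is \emph{non-resonant}: no nonzero class in
$H^2(X;\Z)$ is orthogonal to it.

\begin{introthm}\label{thm:main}
Let $\tilde X$ be the blowup of $X$ at $n$ distinct points, with exceptional
classes $e_1,\dots,e_n$. Let $\tilde\omega$ be a K\"ahler form on $\tilde X$ in
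the class $\kappa-\lambda\sum e_i$, where $\lambda>0$. Then
\[
\Ker\bigl(\pi_j(\Symp_{st}(\tilde X,\tilde\omega))\to\pi_j(\Diff_0(\tilde X))\bigr)
\]
has infinite rank, and in particular is infinitely generated, for
\[
j=2,4,\dots,2n-2\ \text{ if $X$ is a torus},\qquad
j=2,4,\dots,2n\ \text{ if $X$ is a K3 surface}.
\]
\end{introthm}

The main theorem of \cite{Du24} is infinite generation under the additional
hypothesis $2n\lambda<\sqrt{\kappa^2}$.

Here is the idea. Choose a primitive class $\delta$ of square $-2$ (K3) or $0$
(torus) with $(k-1)\lambda<\kappa\cdot\delta<k\lambda$. No curve of class
$\delta$ can pass through $k$ centres of a blowup of size $\lambda$, because its
proper transform would have negative area. There is a small ball of pointed
complex surfaces in which exactly one such curve occurs, and along whose
boundary the blowup of size $\lambda$ exists. This boundary defines a class in
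$\pi_j(\Symp)$. A relation among such classes would allow us to complete the
balls to a closed family without creating further curves through the $k$
centres. But in a closed family the signed number of these curves is zero. For
the torus this holds because a class of degree one has square zero. For K3 it is
one instance of the WDVV equation.

The classes $\delta$ and the linking spheres are those of \cite{Du24}, which
builds on \cite{Kro,Smi22,Smi23}. The plan of playing a local contribution
against a global vanishing theorem is also present in \cite{Smi22,Smi23,Du24},
and in the recent paper \cite{Du26}, where the vanishing comes from charge
conjugation. Our argument differs from \cite{Du24} in three places.
\begin{enumerate}
\item We count curves in $X$, not monopoles on $\tilde X$. The area inequality
above and Theorem~\ref{thm:vanish} replace the family Seiberg--Witten
invariants, their chambers, charge conjugation and Taubes' theorems.
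\item Transversality comes from differentiating one period. It needs no
induction over blowups and no comparison of Kodaira--Spencer maps.
\item The linking sphere is placed in the K\"ahler locus by openness alone. We
need neither estimates for multiplicities of curves nor local finiteness of
walls, and this is why the bound on $\lambda$ disappears.
\end{enumerate}
The inputs are classical K\"ahler geometry and the basic theory of
pseudoholomorphic curves, including genus-zero invariants of semipositive
manifolds \cite{MS,RT}. No lemma of \cite{Du24} is used.

Several other ideas are borrowed. The area obstruction goes back to Gromov
\cite{Gro} and McDuff--Polterovich \cite{MP}. Complex structures without curves
were used for ball packing in \cite{LMS,EV}. Replacing forms by almost complex
structures in \eqref{eq:kron} is due to McDuff \cite{McD00}, and the reduction
in Section~\ref{ssec:support} follows Lalonde--Pinsonnault \cite{LP}. Curve
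counts in families were applied to $\Symp$ by L\^e--Ono \cite{LO} and Buse
\cite{Bus}, and identities in quantum cohomology by Seidel \cite{Sei}.

\textbf{Section 2} reduces the theorem to a statement about almost complex
structures on $X$. \textbf{Section 3} defines the curve count and proves that it
vanishes. \textbf{Section 4} builds the linking spheres and completes the proof.

\section{K\"ahler classes, period domains, and structures near the exceptional curves}
\label{sec:prelim}

Write $x_1,\dots,x_n$ for the centres, $E_i$ for the exceptional curves,
$E=\bigcup E_i$, and $\alpha=\kappa-\lambda\sum e_i$. Since $\alpha$ is
K\"ahler, $\kappa^2>n\lambda^2$. We identify classes with their Poincar\'e
duals.

\subsection{The period domain and the K\"ahler locus}

Let $D$ be the component containing the period of $X$ in
\[
\{[\sigma]\in\mathbb P(H^2(X;\C)):\ \sigma^2=0,\ \sigma\cdot\bar\sigma>0,\
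\sigma\cdot\kappa=0\}.
\]
We use two classical facts.
\begin{itemize}
\item[(K1)] There is a holomorphic family $(X_u)_{u\in D}$ of marked surfaces,
containing $X$, such that $X_u$ has period $u$ and $\kappa$ is K\"ahler on every
$X_u$. For K3 surfaces this is the Torelli theorem and surjectivity of the
period map, since no $(-2)$-class is orthogonal to $\kappa$; see \cite{BR} and
\cite[Ch.~VIII]{BHPV}. For tori it is the family of linear complex structures
compatible with the constant form representing $\kappa$. See also
\cite[\S7]{Smi22} and \cite[\S7]{Smi23}.
\item[(K2)] A real $(1,1)$-class on a compact K\"ahler surface is K\"ahler if
and only if it lies in the positive cone and is positive on all irreducible
curves \cite{DP}. Thus $\alpha$ is K\"ahler on the blowup of $X_u$ at distinct
points $y_1,\dots,y_n$ if and only if
\begin{equation}\label{eq:nakai}
\kappa\cdot C>\lambda\sum_i\operatorname{mult}_{y_i}C
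\quad\text{for all irreducible curves }C\subset X_u.
\end{equation}
\end{itemize}
For a nonzero integral class $a$, let $H_a=\{[\sigma]\in D:\sigma\cdot a=0\}$.
This is a proper analytic subset, because $a\notin\R\kappa$. If $u$ lies in
$D^\circ=D\setminus\bigcup_aH_a$, then $X_u$ contains no curves. Let $\cP$ be the
set of pointed surfaces $(u,y_1,\dots,y_n)$ satisfying \eqref{eq:nakai}.

\begin{lem}\label{lem:P}
The set $\cP$ contains every configuration over $D^\circ$. It is open in the
bundle of all configurations over $D$, and it is path connected.
\end{lem}

\begin{proof}
The first claim is clear from \eqref{eq:nakai}. The class $\alpha$ has type
$(1,1)$ on all the blowups, so $\cP$ is open by Kodaira--Spencer stability
\cite{KS}. The complement $D^\circ$ of countably many proper analytic subsets is
dense and path connected, and so is the set of configurations over it. An open
subset of a manifold containing a dense path connected set is path connected.
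\end{proof}

\begin{lem}\label{lem:wall}
If $\delta$ is primitive and $\delta^2\le0$, then $H_\delta$ is a nonempty
transverse hyperplane section of $D$, and contains a point $u_0$ with
$\NS(X_{u_0})=\Z\delta$.
\end{lem}

\begin{proof}
The plane spanned by $\kappa$ and $\delta$ has signature $(1,1)$. Its orthogonal
complement $W$ has signature $(2,18)$ or $(2,2)$. Hence $H_\delta$ is a nonempty
open part of the nondegenerate quadric in $\mathbb P(W\otimes\C)$; note that
conjugation exchanges $D$ with the other component. This proves the first claim.
If an integral class $a$ is orthogonal to an open subset of $H_\delta$, it is
orthogonal to $W$, so $a=p\kappa+q\delta$ with $p,q\in\R$. Pair this with a
nonzero integral class orthogonal to $a$ and $\delta$. Non-resonance gives
$p=0$, so $a\in\Z\delta$. Baire's theorem now provides $u_0$.
\end{proof}

\subsection{Standard structures}\label{ssec:standard}

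All families below are smooth and have compact parameter spaces. A condition
imposed ``near'' a set holds on a neighbourhood independent of the parameter.
Homotopy groups are computed with such families.

An almost complex structure $J$ on $X$ is \emph{standard} if it agrees with the
given complex structure near $x_1,\dots,x_n$. It then lifts to a structure
$\tilde J$ on $\tilde X$. Fix holomorphic coordinates $\zeta$ centred at each
$x_i$. Normalize $d^c$ so that the smooth extension of $dd^c\log|\zeta|^2$ has
integral $1$ on $E_i$, and put
\[
\Omega_\mu=dd^c\bigl(|\zeta|^2+\mu\log|\zeta|^2\bigr).
\]
This is a K\"ahler form near $E$ if $\mu>0$, and near the points $x_i$ if
$\mu=0$.

\begin{lem}\label{lem:shrink}
Let $J$ be standard. Let $\Omega$ be a symplectic form in the class
$\kappa-\nu\sum e_i$ which tames $\tilde J$ and is K\"ahler near $E$. For
$0\le\mu<\nu$, one can change $\Omega$ near $E$, keeping it K\"ahler there, into
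a taming form in the class $\kappa-\mu\sum e_i$ which equals $\Omega_\mu$ near
$E$. For $\mu=0$ the result is a form on $X$.
\end{lem}

\begin{proof}
Let $N$ be the blowup of a small ball about $x_i$. Since $H^1(N,\mathcal O)=0$,
we have $\Omega=dd^c(\nu\log|\zeta|^2+\phi)$ with $\phi$ smooth on $N$. Replace
this potential by a regularized maximum \cite[I.5.18]{Dem} of
\[
\nu\log|\zeta|^2+\phi\qquad\text{and}\qquad|\zeta|^2+\mu\log|\zeta|^2-c .
\]
For large $c$ the first function dominates near the boundary of a slightly
smaller ball. The second dominates near $E_i$, as $\mu<\nu$. The class of the new
form is determined by its restriction outside the balls and by its integrals
over the $E_i$.
\end{proof}

\begin{defi}
Let $\cS$ be the space of symplectic forms on $\tilde X$ in the class $\alpha$
which equal $\Omega_\lambda$ near $E$. Let $\cA$ be the space of standard $J$
such that some form in $\cS$ tames $\tilde J$.
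\end{defi}

Lemma~\ref{lem:shrink} has two consequences.
\begin{itemize}
\item[(A1)] Every $J\in\cA$ is tamed on $X$ by a symplectic form in the class
$\kappa$. (Take $\nu=\lambda$ and $\mu=0$.)
\item[(A2)] If $J$ is standard and integrable and $\alpha$ is K\"ahler for
$\tilde J$, then $\cS$ contains a K\"ahler form for $\tilde J$, so $J\in\cA$.
(The K\"ahler cone is open. Take $\nu$ slightly larger than $\mu=\lambda$.)
\end{itemize}

A family of pointed complex surfaces has an Ehresmann connection whose parallel
transport preserves the marked points and is holomorphic near them. Such
connections exist locally on the base, by choosing fibrewise holomorphic
coordinates, and can be patched by a partition of unity on the base. By (A2),
parallel transport turns a path in $\cP$ starting at $(X,x_1,\dots,x_n)$ into a
path in $\cA$.

Consider pairs $(\Omega,J)\in\cS\times\cA$ with $\Omega$ taming $\tilde J$.
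Taming is an open condition, the choices of $\Omega$ for given $J$ form a convex
set, and the choices of $J$ for given $\Omega$ form a contractible set. So the
projections from the space of pairs to $\cS$ and to $\cA$ are weak equivalences,
as in \cite{McD00}.

By Lemma~\ref{lem:P}, the given complex structure is joined in $\cA$ to an
integrable structure $J_*$ \emph{with no curves}. By (A2) and convexity of the
space of K\"ahler forms, $\tilde\omega$ is then isotopic to a form in $\cS$
taming $\tilde J_*$. Theorem~\ref{thm:main} is unaffected by isotopy, so we
assume from now on that $\tilde\omega$ is this form.

Let $\cD$ be the identity component of the group of diffeomorphisms of $X$ equal
to the identity near the $x_i$. It acts on $\tilde X$, $\cS$ and $\cA$. Let
$\cG\subset\cD$ be the stabilizer of $\tilde\omega$. The difference of two forms
in $\cS$ has a primitive vanishing near $E$, because $H^1(E;\R)=0$. Hence Moser's
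argument gives the relative version $\cG\to\cD\to\cS$ of \eqref{eq:kron}, and
for $j\ge1$ an exact sequence
\begin{equation}\label{eq:les}
\pi_{j+1}(\cD)\longrightarrow\pi_{j+1}(\cA,J_*)\xrightarrow{\ \partial\ }
\pi_j(\cG)\longrightarrow\pi_j(\cD).
\end{equation}
The first map is induced by $f\mapsto f_*J_*$.

\subsection{Symplectomorphisms supported away from $E$}\label{ssec:support}

The following lemma is standard; compare \cite[Lemmas 2.3 and 2.4]{LP} and
\cite[\S4]{Eva}.

\begin{lem}\label{lem:support}
For $j\ge1$ the map $\pi_j(\cG)\to\pi_j(\Symp_{st}(\tilde X,\tilde\omega))$ has
finitely generated kernel.
\end{lem}

\begin{proof}
We first check that, for any $\tilde\omega$-tame $J$, a stable $J$-sphere in the
class $e_i$ is embedded. This is a case of \cite[Lemma 1.2]{Pin}, and here the
proof is short. Some component covers a simple sphere $S$ with $c_1(S)\ge1$.
After perturbing $J$ and $S$ we may take $S$ immersed \cite[\S4]{McD94}. It is
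then regular \cite{HLS}, so it persists when $J$ is made generic. For generic
$J$, each $e_l$ is represented by an embedded sphere \cite{McD90}. As
$c_1(\tilde X)=-\sum e_l$, the sphere $S$ meets one of these negatively, so its
class is a positive multiple of some $e_l$. Its area is thus at least $\lambda$.
The original stable sphere therefore has one simple component, which is embedded
by adjunction.

By Gromov compactness, every tame $J$ thus has embedded spheres in the classes
$e_1,\dots,e_n$. They are unique, disjoint and regular, so they vary smoothly
with $J$. It follows that the space $\mathcal E$ of $n$-tuples of disjoint
embedded symplectic spheres in these classes is weakly contractible. Indeed, make
a spherical family of tuples holomorphic for a family of tame structures, extend
these structures over the ball, and take their holomorphic spheres.

Let $\cH_0=\Symp_{st}(\tilde X,\tilde\omega)$. Let
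$\cH_1\supset\cH_2\supset\cH_3$ be the subgroups which respectively preserve each
$E_i$, fix $E$ pointwise, and fix $T\tilde X|_E$ pointwise. The symplectic
isotopy extension and neighbourhood theorems give fibrations, onto unions of
components,
\begin{gather*}
\cH_1\to\cH_0\to\mathcal E,\qquad
\cH_2\to\cH_1\to\textstyle\prod_i\Symp(E_i)\simeq SO(3)^n,\\
\cH_3\to\cH_2\to\textstyle\prod_i\operatorname{Aut}(N_{E_i})\simeq(S^1)^n,
\end{gather*}
where $\operatorname{Aut}(N_{E_i})$ is the gauge group of the symplectic normal
bundle. They also show that $\pi_j(\cG)\to\pi_j(\cH_3)$ is an isomorphism. The
three bases have finitely generated homotopy groups, and the lemma follows.
\end{proof}

\section{Counting curves through the centres}\label{sec:count}

Put $g=0$ if $X$ is a K3 surface and $g=1$ if $X$ is a torus. Fix $k$ with
$1+g\le k\le n$, and put
\[
r=k+1-g\ \ge2 .
\]
The numbers $j=2r-2$ are exactly the degrees in Theorem~\ref{thm:main}.
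Following \cite{Du24}, let
\[
\Delta_k=\{\delta\in H^2(X;\Z)\text{ primitive}:\ \delta^2=2g-2,\
(k-1)\lambda<\kappa\cdot\delta<k\lambda\}.
\]
This set is infinite. To see this, take standard bases $v_l,v_l'$ of three
orthogonal hyperbolic planes in $H^2(X;\Z)$. The classes
$v_1+(g-1)v_1'+pv_2+qv_3$, for $p,q\in\Z$, are primitive of square $2g-2$. Their
areas are dense in $\R$, since $\kappa\cdot v_2/\kappa\cdot v_3$ is irrational.

\subsection{The count}

A \emph{$J$-curve} is a nonzero sum, with positive multiplicities, of closed
irreducible $J$-holomorphic curves. Fix $\delta\in\Delta_k$.

\begin{lem}\label{lem:area}
If $J\in\cA$, no $J$-curve of class $\delta$ contains $x_1,\dots,x_k$.
\end{lem}

\begin{proof}
Its proper transform would be a $\tilde J$-curve of class $\delta-\sum m_ie_i$,
with all $m_i\ge0$ and $m_1,\dots,m_k\ge1$. The area of this curve would be at
most $\kappa\cdot\delta-k\lambda<0$.
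\end{proof}

Let $(J_b)_{b\in U}$ be a family of almost complex structures on $X$ with
$c_1=0$, over an oriented closed ball $U$ of dimension $2r$. A
\emph{$\delta$-solution} is a pair $(b,C)$, where $C$ is a $J_b$-curve of class
$\delta$ containing $x_1,\dots,x_k$.

Suppose that $b$ is an interior point and that $C$ is smooth and connected. Then
$C$ has genus $g$ by adjunction. The linearized problem concerns pairs
$(\dot b,\xi)$, where $\dot b\in T_bU$ and $\xi$ is a normal field along $C$
vanishing at $x_1,\dots,x_k$. Its real index is $2r+2(g-1)-2k=0$. We call the
solution \emph{nondegenerate} if it is of this kind and the linearized operator
is injective. It then has a sign, given by the orientation of $U$ and the usual
orientation of determinant lines of Cauchy--Riemann operators.

\begin{thm}\label{thm:vanish}
Suppose that each $J_b$ is tamed by a symplectic form in the class $\kappa$, and
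that $J_b=(f_b)_*J_*$ near $\partial U$ for a family $f_b\in\cD$. If the
$\delta$-solutions are finite in number and all nondegenerate, then the sum of
their signs is zero.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:vanish} for tori}

Here $r=k\ge2$. Let $M$ be the space of pairs $(b,C)$ with $C$ an embedded
$J_b$-holomorphic torus of class $\delta$, with no point constraints. This space
is compact. Indeed, $\pi_2(X)=0$, so a Gromov limit is a map from one smooth
torus. That map is simple because $\delta$ is primitive, and embedded by
adjunction because $\delta^2=0$. No curves occur near $\partial U$.

After a small generic perturbation of the family, $M$ is therefore a closed
oriented manifold of dimension $2k$. By compactness and nondegeneracy, the
perturbation does not change the signed count. Let $M_k\to M$ be the $k$-fold
fibre product of the universal curve $\mathcal C\to M$. It is closed of dimension
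$4k$, and the signed count is the degree of
\[
\ev=(\ev_1,\dots,\ev_k):M_k\longrightarrow X^k .
\]

Since $\delta\in\bigwedge^2H^1(X;\R)$ has square zero, it is decomposable. So
there is a nonzero $\theta\in H^1(X;\R)$ with $\theta\cup\delta=0$. For
$(b,C)\in M$ we get $\int_C\theta\cup\theta'=0$ for all $\theta'\in H^1(X;\R)$.
The restriction $H^1(X;\R)\to H^1(C;\R)$ is onto, because $\kappa$ is a sum of
products of classes of degree one and $\int_C\kappa\ne0$. Hence $\theta|_C=0$.

The pullback of $\theta$ to $\mathcal C$ thus comes from $H^1(M;\R)$, and so
$\ev_1^*\theta=\ev_2^*\theta$. The orientation class of $X^k$ is divisible by
$\operatorname{pr}_1^*\theta\cup\operatorname{pr}_2^*\theta$, whose pullback to
$M_k$ is $(\ev_1^*\theta)^2=0$. The degree is zero. \qed

\subsection{Proof of Theorem~\ref{thm:vanish} for K3 surfaces}

Here $r=k+1$. We express the count as a Gromov--Witten invariant of a closed
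manifold.

\smallskip\noindent\emph{Step 1: closing up the family.}
Embed $U$ in the torus $T=\C^r/\Z^{2r}$, preserving orientation. Use $f$ to glue
$U\times X$ to $(T\setminus\operatorname{int}U)\times X$. We get a bundle
$\pi:Z\to T$ with a fibrewise almost complex structure, equal to $J_b$ over $U$
and to $J_*$ elsewhere. The points $x_i$ give sections, with dual classes
$s_i\in H^4(Z;\Q)$. Since $2r-1\ge3$, we have $H^2(\partial U\times X)=H^2(X)$.
By Mayer--Vietoris every class in $H^2(X)$ extends to $Z$. In particular
$H_2(X;\Z)$ injects into $H_2(Z;\Z)$.

Now apply Thurston's construction \cite{Thu}. Let $\tau_0$ be a closed form on
$Z$ representing an extension of $\kappa$. Cover $T$ by small balls $V_l$, over
which there are forms $\tau_0+d\beta_l$ taming each fibre. If $\rho_l$ is a
subordinate partition of unity on $T$, then $\tau=\tau_0+d\sum\rho_l\beta_l$
tames every fibre. Extend the fibrewise structure to a structure $J_Z$ for which
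$\pi$ is holomorphic. For large $N$, the form $\tau+N\pi^*\omega_T$ is symplectic
and tames $J_Z$, where $\omega_T$ is the flat K\"ahler form.

As $T$ is aspherical, $c_1(Z)$ vanishes on $\pi_2(Z)$, so $Z$ is semipositive.
Every nonconstant stable $J_Z$-sphere lies in a fibre. That fibre lies over $U$,
because $J_*$ has no curves.

\smallskip\noindent\emph{Step 2: the invariants.}
Write $\langle\cdots\rangle_A$ for the genus-zero invariants of $Z$. We use the
following standard properties; see \cite{RT} and \cite[Chs.~7 and 11]{MS}.
\begin{itemize}
\item[(G1)] Choose cycles dual to the insertions. If no stable $J_Z$-sphere of
class $A$ has its marked points on them, the invariant is zero. If $A$ is
primitive and there are finitely many such spheres, all embedded, regular and
transverse to the constraints, the invariant is their signed number.
\item[(G2)] For $A=0$, the three-point invariant is the triple intersection
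product, and invariants with more points vanish. For $a\in H^2(Z)$ we have
$\langle a,\dots\rangle_\delta=(a\cdot\delta)\langle\dots\rangle_\delta$.
\item[(G3)] (WDVV) Let $\sum h_\nu\otimes h^\nu$ be the class of the diagonal.
Put $S=\{2,\dots,k\}$, and for $S'\subset S$ let $s_{S'}$ be the list
$(s_i)_{i\in S'}$. For classes $a_1,\dots,a_4$ of even degree, the sum
\[
\sum_{A'+A''=\delta}\ \sum_{S'\sqcup S''=S}\ \sum_\nu
\langle a_1,a_2,s_{S'},h_\nu\rangle_{A'}\,
\langle h^\nu,a_3,a_4,s_{S''}\rangle_{A''}
\]
is symmetric in $a_1,\dots,a_4$.
\end{itemize}
Along a sphere in the fibre over $b$, the horizontal part of the linearized
operator of $Z$ is $\bar\partial$ on the trivial bundle with fibre $T_bT$. This
operator is onto, with kernel $T_bT$. So the linearized problem in $Z$ has the
same kernel, cokernel and orientation as the problem for the family. By (G1), the
sum of signs in the theorem is $\langle s_1,\dots,s_k\rangle_\delta$.

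\smallskip\noindent\emph{Step 3: the quadratic terms vanish.}
Let $I\subset H^*(Z;\Q)$ be the kernel of restriction to a fibre. A class in $I$
vanishes on $\pi^{-1}(U)$, so it is dual to a cycle disjoint from $\pi^{-1}(U)$.
By Step 1 and (G1),
\begin{equation}\label{eq:ideal}
\langle\dots,h,\dots\rangle_A=0\qquad\text{for }h\in I\text{ and }A\ne0 .
\end{equation}
The diagonal of $Z\times Z$ misses the product of two different fibres. Its class
therefore lies in $I\otimes H^*(Z;\Q)+H^*(Z;\Q)\otimes I$. By \eqref{eq:ideal},
the terms of (G3) with $A'\ne0$ and $A''\ne0$ contribute nothing. By (G2), what
remains says that
\[
\langle a_1a_2,a_3,a_4,s_S\rangle_\delta+\langle a_1,a_2,a_3a_4,s_S\rangle_\delta
\]
is symmetric in $a_1,\dots,a_4$.

Choose $a,c\in H^2(Z;\Q)$ with $a\cdot\delta=0$, $c\cdot\delta=1$ and
$m:=\int_Xa^2\ne0$. This is possible because $\delta^\perp\subset H^2(X;\Q)$ is
nondegenerate. Comparing the orderings $(a,a,c,c)$ and $(a,c,a,c)$ gives
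\[
\langle a^2,c,c,s_S\rangle_\delta+\langle a,a,c^2,s_S\rangle_\delta
=2\langle ac,a,c,s_S\rangle_\delta .
\]
By (G2) the last two terms are zero, and the first is
$\langle a^2,s_S\rangle_\delta$. Since $a^2-ms_1\in I$, equation \eqref{eq:ideal}
yields $m\langle s_1,\dots,s_k\rangle_\delta=0$. \qed

\section{Linking spheres and the proof of Theorem~\ref{thm:main}}\label{sec:link}

\subsection{A ball with exactly one solution}

\begin{lem}\label{lem:model}
Let $F\subset\Delta_k$ be finite and let $\delta\in F$. There is a family
$(J_b)_{b\in B_\delta}$ of standard complex structures on $X$, over a closed ball
of dimension $2r$, such that:
\begin{enumerate}
\item $\kappa$ is a K\"ahler class for every $J_b$;
\item for $b\in\partial B_\delta$, the structure $J_b$ lies in the component of
$J_*$ in $\cA$;
\item there is exactly one $\delta$-solution, and it is nondegenerate;
\item there is no $\delta'$-solution for $\delta'\in F\setminus\{\delta\}$.
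\end{enumerate}
\end{lem}

\begin{proof}
Take $u_0$ as in Lemma~\ref{lem:wall}, and a holomorphic disc in $D$ through
$u_0$ transverse to $H_\delta$. Write $X_t$ for the surfaces over the disc, with
$t=0$ at $u_0$. Let $\sigma_t$ be a holomorphically varying nonzero holomorphic
$2$-form on $X_t$. Then $\sigma_t\cdot\delta$ has a simple zero at $t=0$. The disc
lies in no $H_a$, so all but countably many of its points are in $D^\circ$.
Shrink it so that it meets $H_\delta$ only at $0$ and misses $H_{\delta'}$ for
$\delta'\in F\setminus\{\delta\}$.

\smallskip\noindent\emph{The curves on $X_0$.}
Every curve on $X_0$ has class a positive multiple of $\delta$. In the K3 case,
$\delta$ is effective by Riemann--Roch. Adjunction and $\delta^2<0$ then show that
there is just one irreducible curve $C$, a smooth sphere of class $\delta$.

In the torus case, the constant form representing $\delta$ is decomposable,
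primitive and of type $(1,1)$. Its kernel is therefore tangent to an elliptic
curve $C$ of class $\delta$. Any irreducible curve has intersection zero with the
translates of $C$, so it is one of them.

\smallskip\noindent\emph{The marked points.}
Choose distinct points $p_1,\dots,p_k\in C$ and $p_{k+1},\dots,p_n\in
X_0\setminus C$. In the torus case, put $p_{k+1},\dots,p_n$ on different
translates of $C$. Take holomorphic coordinates $(t,v,w)$ on the total space
centred at each $p_i$, with $C=\{t=w=0\}$ when $i\le k$. For small
$(t,z)\in\C\times\C^{r-1}$ define points of $X_t$ by
\[
y_i(t,z)=(t,0,z_i)\quad(i\le r-1),\qquad y_i(t,z)=(t,0,0)\quad(i\ge r).
\]
In the K3 case all of $y_1,\dots,y_k$ can move off $C$. In the torus case
$y_k(0,z)=p_k$ stays on $C$. In both cases a curve of class $\delta$ through
$y_1,\dots,y_k$ exists only for $(t,z)=(0,0)$, and it is $C$.

\smallskip\noindent\emph{The boundary.}
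Let $t=0$ and $|z|=\varepsilon$, with $\varepsilon>0$ small. Each irreducible
curve on $X_0$ is smooth of class $\delta$ and contains at most $k-1$ of the
points $y_i$. (For the torus we use $k\ge2$.) Since
$\kappa\cdot\delta>(k-1)\lambda$, condition \eqref{eq:nakai} holds. By openness
of $\cP$, it also holds on $\{|t|\le\eta,\ |z|=\varepsilon\}$ for small $\eta$.
Choose $\eta$ so that the circle $|t|=\eta$ lies in $D^\circ$. Then the whole
boundary of $\{|t|\le\eta,\ |z|\le\varepsilon\}$ lies in $\cP$. Round the corners
to obtain a convex ball $B_\delta$ with the same property.

By Lemma~\ref{lem:P}, the pointed surface defining $J_*$ is joined to
$\partial B_\delta$ by a path in $\cP$. Parallel transport as in
Section~\ref{ssec:standard}, along this path and then along segments in
$B_\delta$, turns our family into a family of standard structures on $X$, with
$y_i$ becoming $x_i$. It satisfies (1), (2) and (4), and has exactly one
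$\delta$-solution.

\smallskip\noindent\emph{Nondegeneracy.}
An element of the kernel of the linearized problem gives a vector
$(\dot t,\dot z)$ and smooth surfaces $C_s\subset X_{s\dot t}$, for small real
$s$, with $C_0=C$. These surfaces contain $y_i(s\dot t,s\dot z)$ for $i\le k$ and
are holomorphic up to an error $O(s^2)$. A $(2,0)$-form vanishes on complex
lines, so
\[
\sigma_{s\dot t}\cdot\delta=\int_{C_s}\sigma_{s\dot t}=O(s^2).
\]
The zero of $\sigma_t\cdot\delta$ is simple, so $\dot t=0$. The normal velocity
of $C_s$ is then a holomorphic section $\xi$ of the normal bundle of $C$ in $X_0$,
with $\xi(p_i)=\dot z_i\,\partial_w$ for $i\le r-1$. In the K3 case this bundle
has degree $-2$. In the torus case it is trivial and $\xi(p_k)=0$. Either way
$\xi=0$, and hence $\dot z=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a finite set $F\subset\Delta_k$. For $\delta\in F$, let
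$\gamma_\delta\in\pi_{2r-1}(\cA,J_*)$ be the class of the family over
$\partial B_\delta$, joined to $J_*$ by a path in $\cA$. We claim that the classes
$\partial\gamma_\delta\in\pi_{2r-2}(\cG)$ are linearly independent.

Suppose that $\sum n_\delta\,\partial\gamma_\delta=0$. By \eqref{eq:les}, the
class $\sum n_\delta\gamma_\delta$ is represented by $b\mapsto(f_b)_*J_*$ for a
spherical family $f_b\in\cD$. Inside an oriented ball $U$ of dimension $2r$,
place $|n_\delta|$ copies of $B_\delta$ for each $\delta\in F$, all disjoint and
oriented according to the sign of $n_\delta$. The relation says that the families
on these copies extend to a family $(J_b)_{b\in U}$ which lies in $\cA$ outside
the copies and equals $(f_b)_*J_*$ near $\partial U$. By (A1) and
Lemma~\ref{lem:model}(1), each $J_b$ is tamed by a symplectic form in the class
$\kappa$.

Fix $\delta\in F$. By Lemma~\ref{lem:area} there is no $\delta$-solution outside
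the copies. By Lemma~\ref{lem:model} there is one nondegenerate solution in each
copy of $B_\delta$, and none in the other copies. These $|n_\delta|$ solutions
have the same sign, since the copies are identical and equally oriented.
Theorem~\ref{thm:vanish} gives $n_\delta=0$, which proves the claim.

As $\Delta_k$ is infinite, the image of $\partial$ in $\pi_{2r-2}(\cG)$ has
infinite rank. By Lemma~\ref{lem:support}, so does its image in
$\pi_{2r-2}(\Symp_{st}(\tilde X,\tilde\omega))$. By \eqref{eq:les} these classes
vanish in $\pi_{2r-2}(\cD)$, and hence in $\pi_{2r-2}(\Diff_0(\tilde X))$.
Finally, $2r-2$ equals $2k$ with $1\le k\le n$ for K3 surfaces, and $2k-2$ with
$2\le k\le n$ for tori. \qed

\end{document}
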